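\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf\Large Positive solutions of superlinear indefinite equations via the mountain pass lemma: a short proof for the Neumann and the periodic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Feltrin and Zanolin on positive Neumann and periodic solutions of $u''+a(x)g(u)=0$, where $a(x)$ is a sign-changing weight with negative mean and $g(u)$ is superlinear. The mountain pass geometry comes from the Cauchy--Schwarz inequality at a suitably chosen height, and compactness comes from four test functions. The argument covers both versions of the theorem at once. It also shows that their additional hypotheses on $g$ at zero (regular oscillation or continuous differentiability) can be omitted.
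\end{abstract}

\section{Introduction}\label{section1}

Write $\R^{+}:=\mathopen{[}0,+\infty\mathclose{[}$ and consider a continuous map $g\colon\R^{+}\to\R^{+}$ with
\begin{equation*}
g(0)=0,\qquad g(s)>0\quad\text{for } s>0.
\tag{$g_{1}$}
\end{equation*}
Given $a\in L^{1}([0,T])$, this note is concerned with the problem
\begin{equation*}
\begin{cases}
\,u''+a(x)g(u)=0,\quad 0<x<T,\\
\,\mathscr{B}(u,u')=\underline{0},
\end{cases}
\tag{$\mathscr{P}$}
\end{equation*}
where the second line stands either for the Neumann conditions $u'(0)=u'(T)=0$ or for the periodic conditions $u(0)=u(T)$, $u'(0)=u'(T)$. Solutions have an absolutely continuous derivative and satisfy the equation almost everywhere. They are called \textit{positive} if $u>0$ on the whole of $[0,T]$.

On the weight we make two assumptions.
\begin{itemize}
\item[$(a_{1})$] \textit{There are $m\geq1$ intervals $I_{i}=[\sigma_{i},\tau_{i}]\subseteq[0,T]$ such that $a\geq0$ a.e.\ and $a\not\equiv0$ on each of them, while $a\leq0$ a.e.\ on $N:=[0,T]\setminus\bigcup_{i=1}^{m}I_{i}$.}
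\item[$(a_{2})$] $\int_{0}^{T}a(x)\,dx<0$.
\end{itemize}
When $g'>0$ and $a\not\equiv0$, a change of sign and a negative mean are both necessary for a positive solution to exist (see \cite[\S~1]{FeZa}). Let $\lambda_{1}^{i}>0$ denote the first eigenvalue of
\begin{equation}\label{eq-eig}
\varphi''+\lambda a(x)\varphi=0,\qquad\varphi(\sigma_{i})=\varphi(\tau_{i})=0.
\end{equation}
The main result of Feltrin and Zanolin \cite[Theorems~3.1 and~3.2]{FeZa} is the following.

\begin{theorem}[Feltrin--Zanolin]\label{th-1.1}
Assume $(g_{1})$, $(a_{1})$ with pairwise disjoint intervals, $(a_{2})$ and
\begin{equation*}
\lim_{s\to0^{+}}\frac{g(s)}{s}=0,\qquad
g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s}>\max_{i=1,\ldots,m}\lambda_{1}^{i}.
\tag{$g_{2}$}
\end{equation*}
Assume moreover that $g$ is either of class $\mathcal{C}^{1}$ on some interval $\mathopen{[}0,\varepsilon_{0}\mathclose{[}$ or regularly oscillating at zero, that is, $g(\omega s)/g(s)\to1$ as $s\to0^{+}$ and $\omega\to1$. Then $(\mathscr{P})$ has a positive solution.
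\end{theorem}

Our purpose is to give a simpler proof. The proof never uses the last hypothesis, and so it yields a stronger statement.

\begin{theorem}\label{th-1.2}
If $(g_{1})$, $(g_{2})$, $(a_{1})$ and $(a_{2})$ hold, then $(\mathscr{P})$ has a positive solution.
\end{theorem}

In \cite{FeZa}, Mawhin's coincidence degree is computed on a small and on a large set, along two different homotopies. Small solutions are excluded by two separate limiting arguments, one for each regularity hypothesis. Large solutions are excluded by a Sturm comparison, combined with concavity estimates and an approximation of the eigenvalue problem. The later treatments known to us follow the same degree scheme and keep some regularity of $g$ at zero; see \cite{BoFe,Fe}, \cite{FeSaZa} for planar systems, and \cite{Xi} for the Minkowski-curvature operator.

Critical point theory has also long been applied to indefinite problems. For the Neumann problem with a power nonlinearity, this goes back to Alama and Tarantello \cite{AlTa} and to Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BeCaNi}. For a recent variational study of a quasilinear Neumann problem, in which the energy near zero is controlled through $g'$, see \cite{Zi}. Under $(g_{1})$ and $(g_{2})$ alone there are two obstacles. First, $\int(u')^{2}$ vanishes on constants, so it does not dominate the potential near the origin. Second, there is no homogeneity or Ambrosetti--Rabinowitz condition with which to bound Palais--Smale sequences.

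Each obstacle is removed by one observation. For the first, it suffices to bound the energy from below on the set $\{\max u=r\}$ for a \textit{single} height $r$. A maximum point of $\varepsilon s-\sqrt{G(s)}$, where $G$ is the primitive of $g$, is such a height, however irregular $g$ may be. For the second, we test against the eigenfunctions of \eqref{eq-eig}, as in \cite[Lemma~6.2]{FeZa}, but we \textit{keep the boundary terms}, which are discarded there. They bound $u$ at the points $\sigma_{i},\tau_{i}$, and everything else follows from the sign of the weight. The choice of $r$ is in the spirit of F.~Riesz's rising sun lemma. The idea of selecting good heights from a condition on the primitive is familiar from nonresonance problems; see Fernandes, Omari and Zanolin \cite{FeOmZa}.

\medskip

Section~\ref{section2} sets up the functional and reduces existence to three estimates. These are proved in Section~\ref{section3}, which completes the proof of Theorem~\ref{th-1.2}. Section~\ref{section4} contains a variant for nonlinearities of linear growth, and Section~\ref{section5} some closing comments. No result of \cite{FeZa} is used.

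\medskip

As for notation, $w^{\pm}:=\max\{\pm w,0\}$, the norm of $L^{p}([0,T])$ is $\|\cdot\|_{p}$, and integrals with no indicated domain are taken over $[0,T]$. We put $g(s):=0$ for $s<0$ and $G(s):=\int_{0}^{s}g(\xi)\,d\xi$. Thus $G$ is non-negative, non-decreasing and of class $\mathcal{C}^{1}$ on $\R$.

\section{Variational setting}\label{section2}

The material of this section is standard.

\subsection{The mountain pass lemma}

We need the theorem of Ambrosetti and Rabinowitz \cite{AmRa} in its usual form without compactness assumptions (see \cite[Chapter~4]{MaWi}).

\begin{lemma}\label{lem-mp}
Let $X$ be a Banach space, $J\in\mathcal{C}^{1}(X,\R)$ and $e\in X$. Put $c:=\inf_{\gamma}\max_{t\in[0,1]}J(\gamma(t))$, where $\gamma$ ranges over the continuous paths from $0$ to $e$. If $c>\max\{J(0),J(e)\}$, there is a sequence $(u_{n})$ in $X$ with $J(u_{n})\to c$ and $J'(u_{n})\to0$.
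\end{lemma}

\subsection{An existence criterion for problem $(\mathscr{P})$}

Let $X:=H^{1}(0,T)$ in the Neumann case and $X:=\{u\in H^{1}(0,T)\colon u(0)=u(T)\}$ in the periodic case, with $\|u\|^{2}:=\|u'\|_{2}^{2}+\|u\|_{2}^{2}$. The space $X$ is compactly embedded in $\mathcal{C}([0,T])$. Moreover,
\begin{equation}\label{eq-poinc}
\|\psi\|_{\infty}\leq\sqrt{T}\,\|\psi'\|_{2},\quad\|\psi\|\leq(1+T)\|\psi'\|_{2},\qquad\text{if $\psi\in X$ has a zero.}
\end{equation}
As in \cite{FeZa}, we replace the nonlinearity by $-s$ for $s<0$. The corresponding functional
\begin{equation*}
J(u):=\int\Bigl(\tfrac12(u')^{2}+\tfrac12(u^{-})^{2}-aG(u)\Bigr)
\end{equation*}
is of class $\mathcal{C}^{1}$ on $X$, with $J(0)=0$ and
\begin{equation}\label{eq-der}
J'(u)\psi=\int\bigl(u'\psi'-u^{-}\psi-ag(u)\psi\bigr).
\end{equation}
In particular $J'(u)(-u^{-})=\|u^{-}\|^{2}$, whence
\begin{equation}\label{eq-neg}
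\|u^{-}\|\leq\|J'(u)\|,\qquad\forall\,u\in X.
\end{equation}

\begin{lemma}\label{lem-pos}
Let $q\in L^{1}([0,T])$ and let $u\in X$, $u\geq0$, satisfy $\int u'\psi'=\int qu\psi$ for all $\psi\in X$. Then $u''+qu=0$ and $\mathscr{B}(u,u')=\underline{0}$. Moreover, either $u\equiv0$ or $u>0$ on $[0,T]$.
\end{lemma}

\begin{proof}
Compactly supported test functions show that $u'$ is absolutely continuous and give the equation. Then $u'(T)\psi(T)=u'(0)\psi(0)$ for all $\psi\in X$, which gives the boundary conditions. Since $u\geq0$, at a zero of $u$ we also have $u'=0$. (At $0$ and $T$, use the Neumann conditions or the periodic extension of $u$.) In that case $u\equiv0$, by uniqueness for the linear Cauchy problem.
\end{proof}

\begin{proposition}\label{prop-2.1}
Assume $(g_{1})$, with $g(s)/s$ bounded as $s\to0^{+}$, and the following conditions.
\begin{itemize}
\item[$(H_{1})$] For some $r>0$, $\inf\{J(u)\colon u\in X,\ \max u=r\}>0$.
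\item[$(H_{2})$] There is $e\in X$ with $\max e>r$ and $J(e)\leq0$.
\item[$(H_{3})$] The set $\{u\in X\colon\|J'(u)\|\leq1\}$ is bounded.
\end{itemize}
Then $(\mathscr{P})$ has a positive solution.
\end{proposition}

\begin{proof}
Every path from $0$ to $e$ meets $\{\max u=r\}$. Hence Lemma~\ref{lem-mp} gives $u_{n}\in X$ with $J(u_{n})\to c>0$ and $J'(u_{n})\to0$. By $(H_{3})$, a subsequence converges to some $u$, weakly in $X$ and uniformly. From \eqref{eq-der} and \eqref{eq-neg} we get $J'(u)=0$ and $u\geq0$. If $u\equiv0$, then $J(u_{n})=\frac12J'(u_{n})u_{n}+o(1)\to0$, which is impossible. It remains to apply Lemma~\ref{lem-pos}, with $q:=ag(u)/u$ where $u>0$ and $q:=0$ elsewhere.
\end{proof}

\section{Existence of positive solutions}\label{section3}

Set $A^{\pm}:=\int a^{\pm}$. Conditions $(a_{1})$ and $(a_{2})$ give $0<A^{+}<A^{-}$, so that
\begin{equation*}
\Lambda:=\frac1T\Bigl(\frac{1}{A^{+}}-\frac{1}{A^{-}}\Bigr)>0.
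\end{equation*}
The next theorem contains Theorem~\ref{th-1.2}, and hence Theorem~\ref{th-1.1}. The weaker condition at zero requires no extra work.

\begin{theorem}\label{th-main}
Assume $(g_{1})$, $(a_{1})$, $(a_{2})$ and
\begin{equation*}
g_{0}:=\limsup_{s\to0^{+}}\frac{g(s)}{s}<\Lambda,\qquad g_{\infty}>\max_{i=1,\ldots,m}\lambda_{1}^{i}.
\end{equation*}
Then $(\mathscr{P})$ has a positive solution.
\end{theorem}

\begin{proof}
We check the three conditions of Proposition~\ref{prop-2.1}.

\medskip\noindent
\textit{Verification of $(H_{1})$.}
Choose $\varepsilon>0$ with $g_{0}<2\varepsilon^{2}<\Lambda$. The continuous function $\varepsilon s-\sqrt{G(s)}$ is non-positive for $s\leq0$ and positive for small $s>0$. It therefore attains its maximum over $\mathopen{]}-\infty,1\mathclose{]}$ at some $r>0$, and
\begin{equation}\label{eq-r}
\sqrt{G(r)}\leq\sqrt{G(s)}+\varepsilon(r-s),\qquad\forall\,s\leq r.
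\end{equation}
Let $u\in X$ with $\max u=r$, and put $s:=\min u$. Since $(r-s)^{2}\leq T\|u'\|_{2}^{2}$ and $G$ is non-decreasing,
\begin{equation*}
J(u)\geq\frac{(r-s)^{2}}{2T}+A^{-}G(s)-A^{+}G(r).
\end{equation*}
By \eqref{eq-r} and the Cauchy--Schwarz inequality in $\R^{2}$,
\begin{equation*}
G(r)\leq\kappa\Bigl(\frac{(r-s)^{2}}{2T}+A^{-}G(s)\Bigr),\qquad\text{where }\ \kappa:=2T\varepsilon^{2}+\frac{1}{A^{-}}<\frac{1}{A^{+}}.
\end{equation*}
Hence $J(u)\geq(\kappa^{-1}-A^{+})G(r)$, a positive constant.

\medskip\noindent
\textit{Verification of $(H_{2})$.}
Fix $\mu$ with $\max_{i}\lambda_{1}^{i}<\mu<g_{\infty}$, and then $b>0$ such that
\begin{equation}\label{eq-b}
g(s)\geq\mu s-b,\qquad\forall\,s\geq0.
\end{equation}
Let $\varphi_{i}\geq0$ be a first eigenfunction of \eqref{eq-eig}, extended by zero to an element of $X$. Its one-sided derivatives in $I_{i}$ satisfy $\varphi_{i}'(\sigma_{i})>0>\varphi_{i}'(\tau_{i})$, and $\int(\varphi_{i}')^{2}=\lambda_{1}^{i}\int a\varphi_{i}^{2}>0$. By \eqref{eq-b},
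\begin{equation*}
J(t\varphi_{1})\leq\frac{t^{2}}{2}(\lambda_{1}^{1}-\mu)\int a\varphi_{1}^{2}+bt\int a\varphi_{1}\to-\infty,\qquad\text{as }t\to+\infty.
\end{equation*}
So we can take $e=t\varphi_{1}$ with $t$ large.

\medskip\noindent
\textit{Verification of $(H_{3})$.}
Let $u\in X$ satisfy $|J'(u)\psi|\leq\|\psi\|$ for every $\psi\in X$. The positive constants $C_{1},\ldots,C_{4}$ below do not depend on $u$.

\smallskip\noindent
$(i)$ \textit{A bound from below.} By \eqref{eq-neg} we have $\|u^{-}\|\leq1$, so $u\geq-C_{1}$ on $[0,T]$.

\smallskip\noindent
$(ii)$ \textit{A bound at the points $\sigma_{i},\tau_{i}$.} Take $\psi=\varphi_{i}$ in \eqref{eq-der} and integrate by parts on $I_{i}$. By \eqref{eq-b}, $\lambda_{1}^{i}s-g(s)\leq b$ for all $s\in\R$. Therefore
\begin{align*}
\varphi_{i}'(\sigma_{i})u(\sigma_{i})+|\varphi_{i}'(\tau_{i})|u(\tau_{i})
&=\int a\bigl(\lambda_{1}^{i}u-g(u)\bigr)\varphi_{i}-\int u^{-}\varphi_{i}-J'(u)\varphi_{i}\\
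&\leq b\int a\varphi_{i}+\|\varphi_{i}\|.
\end{align*}
Together with $(i)$, this gives $|u(\sigma_{i})|,|u(\tau_{i})|\leq C_{2}$ for all $i$.

\smallskip\noindent
$(iii)$ \textit{A bound on $N$.} Take $\psi:=(u-C_{2})^{+}$ on $N$ and $\psi:=0$ elsewhere. Since $(u-C_{2})^{+}$ vanishes at all the points $\sigma_{i},\tau_{i}$, we have $\psi\in X$. (In the periodic case, if $0$ or $T$ is not in $N$, then it is one of these points, and $\psi(0)=\psi(T)=0$.) As $a\psi\leq0$ and $u^{-}\psi=0$, from \eqref{eq-der} and \eqref{eq-poinc} we obtain
\begin{equation*}
\|\psi'\|_{2}^{2}\leq J'(u)\psi\leq(1+T)\|\psi'\|_{2}.
\end{equation*}
Thus $u\leq C_{3}:=C_{2}+\sqrt{T}(1+T)$ on $N$. Since $a^{-}=0$ a.e.\ outside $N$, it follows that $\int a^{-}g(u)\leq C_{4}$.

\smallskip\noindent
$(iv)$ \textit{A bound for $u'$.} Take $\psi:=u-\max u$, which is non-positive and has a zero. Then
\begin{equation*}
\|u'\|_{2}^{2}=J'(u)\psi+\int\bigl(u^{-}+ag(u)\bigr)\psi
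\leq\|\psi\|+\|\psi\|_{\infty}\int a^{-}g(u).
\end{equation*}
By \eqref{eq-poinc}, $\|u'\|_{2}\leq1+T+\sqrt{T}\,C_{4}$. Since $|u(\sigma_{1})|\leq C_{2}$, this bounds $\|u\|$, and the proof is complete.
\end{proof}

\begin{remark}
The function $g(s)=s^{2}(2+\sin(1/s))$, with $g(0)=0$, is covered by Theorem~\ref{th-1.2} but by neither alternative of Theorem~\ref{th-1.1}. Indeed, $g'(s)$ has no limit as $s\to0^{+}$. Furthermore, for $s_{n}=(2\pi n)^{-1}$ and $t_{n}=(2\pi n+\pi/2)^{-1}$ one has $t_{n}/s_{n}\to1$ and $g(t_{n})/g(s_{n})\to3/2$.
\hfill$\lhd$
\end{remark}

\section{Nonlinearities with linear growth}\label{section4}

It is observed in \cite{FeZa} that one interval of positivity is enough when $g(s)/s$ is bounded. This variant, too, holds without additional regularity at zero.

\begin{theorem}\label{th-lin}
Assume $(g_{1})$ and $(a_{2})$. Let $I_{1}=[\sigma_{1},\tau_{1}]\subseteq[0,T]$ be an interval on which $a\geq0$ a.e.\ and $a\not\equiv0$. If $g_{0}<\Lambda$, $g_{\infty}>\lambda_{1}^{1}$ and $\sup_{s>0}g(s)/s<+\infty$, then $(\mathscr{P})$ has a positive solution.
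\end{theorem}

\begin{proof}
The verifications of $(H_{1})$ and $(H_{2})$ are unchanged, and so are steps $(i)$ and $(ii)$ on $I_{1}$. Suppose that $(H_{3})$ fails, so that $\|J'(u_{n})\|\leq1$ and $\|u_{n}\|\to\infty$ for some sequence $(u_{n})$. Put $v_{n}:=u_{n}/\|u_{n}\|$ and write $g(u_{n})=q_{n}u_{n}$, with $(q_{n})$ bounded in $L^{\infty}$. By \eqref{eq-der} and \eqref{eq-neg},
\begin{equation}\label{eq-vn}
\Bigl|\int\bigl(v_{n}'\psi'-aq_{n}v_{n}\psi\bigr)\Bigr|\leq\frac{2\|\psi\|}{\|u_{n}\|},\qquad\forall\,\psi\in X.
\end{equation}
Along a subsequence, $v_{n}\to v$ weakly in $X$ and uniformly, and $q_{n}\to q$ weakly$^{*}$ in $L^{\infty}$. Then $\int v'\psi'=\int aqv\psi$ for all $\psi\in X$. Steps $(i)$ and $(ii)$ give $v\geq0$ and $v(\sigma_{1})=0$, so $v\equiv0$ by Lemma~\ref{lem-pos}. Now \eqref{eq-vn} with $\psi=v_{n}$ yields $\|v_{n}'\|_{2}\to0$. Hence $\|v_{n}\|\to0$, contradicting $\|v_{n}\|=1$.
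\end{proof}

When $g_{0}=0<g_{\infty}$, we may apply Theorem~\ref{th-main} or Theorem~\ref{th-lin} to $\nu g$ with $\nu$ large. This recovers the results of \cite{FeZa} on the equation $u''+\nu a(x)g(u)=0$ for large $\nu$, in particular \cite[Theorem~1.3]{FeZa}.

\section{Final remarks}\label{section5}

For the Neumann problem, $\Lambda$ is the largest constant depending only on $T$, $A^{+}$ and $A^{-}$ for which Theorem~\ref{th-main} holds. To see this, let $g(s)=ks+s^{2}$ with $k>\Lambda$. For $0<\delta<T/2$, let $a$ be equal to $A^{+}/\delta$ on $[0,\delta]$, to $-A^{-}/\delta$ on $[T-\delta,T]$, and to zero in between. A positive solution $u$ would be non-increasing, so that $-u''/u\geq(k+u(T/2))a$. Let $\psi$ be continuous, equal to $1/A^{+}$ on $[0,\delta]$ and to $1/A^{-}$ on $[T-\delta,T]$, and affine in between. Then $\int a\psi^{2}=T\Lambda$, and an integration by parts gives
\begin{equation*}
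kT\Lambda\leq-\int\frac{u''}{u}\psi^{2}
=\int(\psi')^{2}-\int\Bigl(\psi'-\frac{u'}{u}\psi\Bigr)^{2}\leq\frac{(T\Lambda)^{2}}{T-2\delta}.
\end{equation*}
This is false for small $\delta$.

Finally, our proof relies on the variational structure of $(\mathscr{P})$ and does not compute a degree. The method of \cite{FeZa} also applies to non-variational problems, such as the Li\'{e}nard equation treated in \cite[\S~4.2]{FeZa}. We make no claim about those.

\end{document}
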